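# Fast Christofides without solving the linear program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri and Quanrud showed that a tour of cost at most $(1+\varepsilon)\frac32$ times the subtour LP value can be found in time $\tilde O(m/\varepsilon^2+n^{1.5}/\varepsilon^3)$. Their proof rests on a nearly linear time LP solver and on Benczúr–Karger cut sparsification. We give a short proof that needs neither. We repeatedly solve the parity-correction problem on a small random subgraph and double the sampling weight of every edge that violates the dual solution. The analysis is a union bound and an averaging argument. The running time improves to $\tilde O(m/\varepsilon+n^{1.5}/\varepsilon^{2.5})$.

## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n\ge3$ vertices, $m$ edges and positive edge costs $c$. A *tour* is a closed walk through all vertices. It can be shortcut to a Hamiltonian cycle of the shortest-path metric. Let $\mathrm{LP}$ be the value of the subtour elimination LP of that metric. Throughout, $0<\varepsilon\le1$, and $f(F)$ means $\sum_{e\in F}f(e)$.

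**Theorem 1.** *There is a randomized algorithm that runs in time $\tilde O(m/\varepsilon+n^{1.5}/\varepsilon^{2.5})$ and, with probability at least $1-e^{-n}$, returns a tour of cost at most $(1+\varepsilon)\frac32\,\mathrm{LP}$. Otherwise it reports failure.*

Here $\tilde O$ hides powers of $\log(n/\varepsilon)$, and of $\log W$ when costs are integers up to $W$. Since $\mathrm{polylog}(1/\varepsilon)=O(\varepsilon^{-1/2})$, Theorem 1 implies the main theorem of Chekuri and Quanrud [8]. That theorem gives the same cost bound in time $\tilde O(m/\varepsilon^2+n^{1.5}/\varepsilon^3)$, with probability $1-1/\mathrm{poly}(m)$.

### Previous work

The algorithm of Christofides [9], found independently by Serdyukov, has ratio $\frac32$. Wolsey [17] showed that this ratio also holds against $\mathrm{LP}$. With the matching algorithm of Gabow and Tarjan [12], it runs in time $\tilde O(\min\{m^{1.5},\,mn+n^{2.5}\})$. The difficulty is to replace $m^{1.5}$ by $m+n^{1.5}$.

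Chekuri and Quanrud do this by solving the LP approximately, sparsifying the solution, and correcting parity inside its support. Besides [12] and [17], their proof imports:

1. their nearly linear time LP solver [7], which combines multiplicative weights, tree packings, an incremental minimum-cut structure and lazy weight updates;
2. the Benczúr–Karger compression theorem and algorithm for estimating edge strengths [4];
3. the equality of the subtour LP value and the 2-edge-connectivity LP value [13].

I know of no simpler proof in the literature. Later work gives parallel [15] and streaming [1] versions of the LP solver.

### What is new

The proof below removes all three imports. The subtour LP is never solved, and appears only in the final inequality. Apart from textbook graph algorithms, we use just the two facts stated below. Both come from sources that [8] also needs, and by themselves they give only the classical running time. Everything else is proved here.

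The doubling scheme is Clarkson's [10]. Assadi [2] applied it to maximum matching in streams, with a union bound over laminar duals. Assadi, Hoppenworth and Sundaresan [3] combined it with a spanner for shortest paths. The new step is to apply it to $T$-joins, using the short certificate of Lemma 3.

### The two cited facts

For a set $T\subseteq V$ of even size, a *$T$-join* is an edge set whose odd-degree vertices are exactly $T$. Every connected graph has one. Let $\tau$ be the minimum cost of a $T$-join in $G$. Since costs are positive, a minimum $T$-join is acyclic.

**Fact A** (Wolsey [17]). *If $A$ is a minimum spanning tree and $T$ is its set of odd-degree vertices, then $c(A)\le \mathrm{LP}$ and $\tau\le \mathrm{LP}/2$.*

**Fact B** (Gabow–Tarjan [12]). *Suppose a graph has a perfect matching, $k$ edges, and integer costs in $[0,W]$. In time $k^{1.5}\,\mathrm{polylog}(kW)$ one can find a minimum-cost perfect matching $M$ and an optimal dual solution. The dual consists of a number $y_a$ for each node $a$, and a number $z_B\ge0$ for each set $B$ in a laminar family of odd node sets. The family is given as a forest, and the numbers have $O(\log (kW))$ binary digits. Writing*

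$$\ell(ab)=y_a+y_b-\sum_{B\supseteq\{a,b\}}z_B\qquad\text{for all nodes } a\neq b,$$

*we have $\ell(e)\le c(e)$ on every edge, and $c(M)=\sum_a y_a-\sum_B z_B\lfloor |B|/2\rfloor$.*

For the exact duals, see [12, Theorem 10.4] and the account in [11, §2].

A set $B$ contains at most $\lfloor|B|/2\rfloor$ disjoint pairs. Hence every partition $P$ of the nodes into pairs, *whether or not the pairs are edges*, satisfies

$$\ell(P)\ge c(M).\tag{1}$$

In particular, $\ell=c$ on every edge of every minimum-cost perfect matching.

## 2. The algorithm

Theorem 1 follows by rounding (Section 4) from the next statement, which holds for every even set $T$.

**Theorem 2.** *If the costs are integers in $[1,W]$, a $T$-join of cost at most $(1+\varepsilon)\tau$ can be found in time $\tilde O(m/\varepsilon+n^{1.5}/\varepsilon^{2.5})$. With probability at most $e^{-n}$, the algorithm reports failure instead.*

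We assume such costs in Sections 2 and 3. The algorithm uses two lemmas, both proved in Section 3.

**Lemma 3** (short certificate). *Given a connected spanning subgraph $H$ of $G$ with $h$ edges, one can compute in time $\tilde O(h^{1.5})$ a $T$-join $J$ of $H$ and a real function $d$ on pairs of vertices such that:*

* *(a) $d(uv)\le \mathrm{dist}_H(u,v)$ for all $u\ne v$;*
* *(b) $c(J)\le d(F)$ for every acyclic $T$-join $F$ of $G$;*
* *(c) $d$ is specified by a string of $\beta=O(n\log(nW))$ bits, where $\beta$ does not depend on $H$, and each value of $d$ can be computed in time $O(\log n)$.*

Call an edge $e$ of $G$ *violated* by $d$ if $d(e)>c(e)$. By (a), no edge of $H$ is violated. If no edge of $G$ is violated, then (b) shows that $J$ is optimal. We will arrange that each edge is violated only rarely. The standard spanner below bounds the size of a violation.

**Lemma 4** (spanner). *Let $\alpha=4\log_2n+2$. In time $\tilde O(m)$ one can find a set $S$ of $\tilde O(n)$ edges with $\mathrm{dist}_S(u,v)\le\alpha\, c(uv)$ for every edge $uv$ of $G$.*

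**Algorithm.** Compute $S$, give every edge the weight $w(e)=1$, and set

$$\delta=\frac{\varepsilon}{3\alpha},\qquad R=\Big\lceil\frac{\log_2 m}{\delta}\Big\rceil,\qquad s=\Big\lceil\frac{\beta+n+\ln R}{\delta}\Big\rceil .$$

For $t=1,\dots,R$:

1. Draw $s$ edges independently, each equal to $e$ with probability $w(e)/w(E)$.
2. Apply Lemma 3 to $S$ together with the drawn edges, obtaining $J_t$ and $d_t$.
3. If the edges violated by $d_t$ have total weight more than $\delta\, w(E)$, stop and report failure. Otherwise double their weights.

Return the cheapest $J_t$.

**Proof of Theorem 2.**

*Failure probability.* Fix the weights at the start of a round. By (c), $d_t$ belongs to a fixed family of at most $2^\beta$ functions. Call such a function *bad* if the edges it violates weigh more than $\delta\,w(E)$. For a fixed bad function, the sample misses all its violated edges with probability at most $e^{-\delta s}$.

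By (a), the sample does miss all edges violated by $d_t$. So $d_t$ is bad with probability at most $2^\beta e^{-\delta s}\le e^{-n}/R$. Summing over the rounds gives $e^{-n}$.

*Cost.* Suppose no round fails. The final total weight is at most

$$m(1+\delta)^R\le 2^{\delta R}\cdot 2^{2\delta R}=2^{3\delta R}.$$

So each edge $e$ is violated in at most $3\delta R=\varepsilon R/\alpha$ rounds. In those rounds $d_t(e)\le\alpha\,c(e)$, by (a) and Lemma 4. In all other rounds $d_t(e)\le c(e)$. Therefore

$$\sum_{t=1}^R d_t(e)\le(1+\varepsilon)R\,c(e).$$

Sum this over the edges of a minimum $T$-join $F$ and apply (b):

$$\min_t c(J_t)\le\frac1R\sum_{t=1}^R d_t(F)\le(1+\varepsilon)\,\tau .$$

*Time.* The weights are integers at most $2^{3\delta R}\le 8m^3$. There are $R=\tilde O(1/\varepsilon)$ rounds. Each round calls Lemma 3 on $\tilde O(n/\varepsilon)$ edges and spends $\tilde O(m+s)$ time sampling and testing edges. The total is $\tilde O\big((m+(n/\varepsilon)^{1.5})/\varepsilon\big)$. ∎

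## 3. Proofs of the two lemmas

### Proof of Lemma 3

*Reduction to matching.* We use a variant of the usual gadget reductions (compare [5]). Replace each vertex $v$ of $H$ by a zero-cost path on $\deg_H(v)$ vertices, each receiving one of the edges at $v$. Identify $v$ with the first vertex of its path. The resulting graph $K$ is connected, has $2h$ vertices and maximum degree at most 3, and has the same distances on $V$ as $H$.

Next replace each vertex $v$ of $K$ by a zero-cost clique $Q_v$, with five nodes if $v\in T$ and four otherwise. For each edge $uv$ of $K$, join every node of $Q_u$ to every node of $Q_v$ at cost $c(uv)$. This graph has $O(h)$ edges. It has a perfect matching: realize any $T$-join of $K$ by disjoint edges, and pair up the even number of nodes left in each clique.

Apply Fact B to obtain $M$ and $\ell$. Whenever two edges of $M$ run between the same two cliques, replace them by one edge inside each clique. This does not increase the cost, so $M$ stays optimal. After these replacements:

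* The edges of $M$ between cliques form a $T$-join of $K$, because $|Q_v|$ is odd exactly when $v\in T$. Contracting the zero-cost paths gives a $T$-join $J$ of $H$ with $c(J)=c(M)$.
* At most three nodes of each clique are matched outside it. So **every clique contains an edge $pq$ of $M$, and this edge has $\ell(pq)=0$.**

For distinct vertices $u,v$ of $K$, define

$$d(uv)=\max\{\ell(ab): a\in Q_u,\ b\in Q_v\}.$$

We output $J$ and the restriction of $d$ to $V$.

*Triangle inequality.* For four distinct nodes $a,b,p,q$, compare the three sums

$$\ell(ab)+\ell(pq),\qquad \ell(ap)+\ell(qb),\qquad \ell(aq)+\ell(pb).$$

The $y$-terms contribute equally to all three. So does every set $B$, unless it contains exactly two of the four nodes. Such a set subtracts $z_B\ge0$ from just one of the sums, and by laminarity it is the same sum for all such sets. Hence two of the sums are equal and the third is no larger. (This is the familiar four-point condition for trees.)

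Now let $u,v,x$ be distinct vertices of $K$. Choose $a\in Q_u$ and $b\in Q_x$ attaining $d(ux)$, and $p,q\in Q_v$ with $\ell(pq)=0$. Then

$$d(ux)=\ell(ab)+\ell(pq)\le\max\{\ell(ap)+\ell(qb),\ \ell(aq)+\ell(pb)\}\le d(uv)+d(vx).$$

*Property (a).* Dual feasibility gives $d\le c$ on the edges of $K$. Apply the triangle inequality along a shortest path of $K$.

*Property (b).* An acyclic $T$-join $F$ splits into edge-disjoint paths whose ends $u_i,v_i$ pair up $T$: repeatedly remove a path between two leaves. For each $i$, pair one node of $Q_{u_i}$ with one node of $Q_{v_i}$.

Four nodes remain in every clique. Pair them inside the clique, where $\ell\le c=0$. For the resulting partition $P$, inequality (1) and the triangle inequality give

$$c(J)=c(M)\le\ell(P)\le\sum_i d(u_iv_i)\le d(F).$$

*Property (c).* On $V$, the function $d$ involves only the at most $5n$ nodes of $\bigcup_{v\in V}Q_v$. Intersect every set $B$ with these nodes, discard empty intersections, and merge equal ones by adding their $z$-values. This takes one traversal of the forest and leaves a laminar family of fewer than $10n$ sets.

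The parent pointers of the new forest, with the $y$- and $z$-values, occupy $O(n\log(nW))$ bits and determine $d$. To evaluate $d$, precompute for each set the sum of $z$ over that set and its ancestors. Each $\ell(ab)$ then needs one lowest-common-ancestor query, and each $d(uv)$ needs at most 25. ∎

### Proof of Lemma 4

This is classical ball growing [6]. Treat the edges with costs in $[2^i,2^{i+1})$ as a separate unweighted graph on $V$, for each $0\le i\le\log_2W$.

While vertices remain, pick one and let $U_r$ be the ball of radius $r$ around it in the remaining graph. Take the least $r\ge0$ with $|U_{r+1}|\le2|U_r|$. Then $r\le\log_2n$. Add a breadth-first tree of $U_{r+1}$ to $S$, and delete $U_r$ with its incident edges.

This step scans only edges that it deletes. It adds fewer than $2|U_r|$ edges to $S$, so fewer than $2n$ edges are added for each $i$. The ends of a deleted edge $e$ are joined by at most $2r+1$ tree edges, each of cost less than $2c(e)$. ∎

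## 4. Proof of Theorem 1

Compute a minimum spanning tree $A$. Let $T$ be its set of odd-degree vertices and let $L=c(A)$. Let $F$ be a minimum $T$-join. Since $A$ is itself a $T$-join, $c(F)\le L$.

Delete all edges of cost more than $L$, which keeps both $A$ and $F$. Put $\gamma=\varepsilon L/(2n)$ and $c'(e)=\lceil c(e)/\gamma\rceil$. These costs are integers in $[1,\lceil 2n/\varepsilon\rceil]$.

Let $J$ be the $T$-join returned by Theorem 2 for the costs $c'$. Since $F$ has fewer than $n$ edges, Fact A gives

$$c(J)\le\gamma\, c'(J)\le(1+\varepsilon)\,\gamma\, c'(F)\le(1+\varepsilon)\Big(c(F)+\frac{\varepsilon L}{2}\Big)\le\frac{(1+\varepsilon)^2}{2}\,\mathrm{LP}.$$

The multigraph $A+J$ is connected and all its degrees are even. Its Euler tour costs at most

$$\Big(1+\frac{(1+\varepsilon)^2}{2}\Big)\mathrm{LP}\le(1+\varepsilon)\,\frac32\,\mathrm{LP},$$

because $\varepsilon^2\le\varepsilon$. All steps outside Theorem 2 take time $\tilde O(m)$. ∎

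## Appendix: the sparsification statement of [8]

Chekuri and Quanrud also state their intermediate sparsification step as a theorem. Nothing above uses it. For completeness, we show that it too can be proved without edge strengths.

**Proposition.** *Suppose $x\in\mathbb R^E_{\ge0}$ gives every cut value at least 2. In time $\tilde O(m/\varepsilon^2)$ one can find, with high probability, a vector $x'$ with the same property, with support of size $O(n\log n/\varepsilon^2)$, and with $c\cdot x'\le(1+\varepsilon)\,c\cdot x$.*

We use Karger's basic sampling theorem [14]. For every $a>0$ there is a constant $C$ such that the following holds for $0<\eta<1$. Suppose the edges of an $n$-vertex multigraph are kept independently, with arbitrary probabilities, and every cut has expected size at least $C\eta^{-2}\ln n$. Then, with probability $1-O(n^{-a})$, every cut has at least $1-\eta$ times its expected size.

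*Proof.* If $\varepsilon\le n^{-1/2}$, return $x$. Otherwise put $\eta=\varepsilon/3$, $k=\lceil C\eta^{-2}\ln n\rceil$ and $\mu=kx/(2-2\eta)$. Take $\lfloor\mu_e\rfloor$ copies of each edge $e$, and independently one more with probability $\mu_e-\lfloor\mu_e\rfloor$.

By Karger's theorem, this multigraph is $k$-edge-connected with probability $1-O(n^{-a})$. By Markov's inequality, it costs at most $(1+\eta)\,c\cdot\mu$ with probability at least $\eta/2$. So, for large $a$, the cheapest of $O(\eta^{-1}\log n)=O(n)$ independent trials has both properties with high probability.

Remove $k$ maximal forests from this multigraph in succession. This takes time $O(km)$ if multiplicities are stored as counters. As in [16], the union of the forests is $k$-edge-connected, since each cut either meets all $k$ forests or lies entirely in their union.

Let $x'$ be $2/k$ times the multiplicity vector of this union. It gives every cut value at least 2 and has support of size less than $kn$. Its cost is at most $\frac{1+\eta}{1-\eta}\,c\cdot x\le(1+\varepsilon)\,c\cdot x$. ∎
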